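\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{Remarks}{Remarks}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZA}{\mathcal{Z}}
\newcommand{\MA}{\mathcal{M}}
\newcommand{\FA}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnu}{\bar{\nu}}

\title{Large deviations of the invariant measure\\ in irreversible spin systems on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the invariant measure of a finite range spin system on $\Z^d$ that need not be reversible. Such a measure is rarely explicit and need not be a Gibbs measure. It is an old question whether it nevertheless has a pressure, a specific relative entropy, and a large deviation principle for the empirical field. We show that it has all three in two nonperturbative settings. In the first, the rates are positive and the initial condition is forgotten in transportation distance per site, at any speed. This includes every ergodic attractive system with positive rates. The second is the upper invariant measure of the supercritical contact process, in any dimension. In both settings the logarithm of the probability of a pattern in a box is the ergodic sum of a single continuous function, up to a uniform error of smaller order than the volume. The proof carries a control-theoretic argument of Borkar and Sundaresan from mean field models to the lattice.
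\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60K35, 60F10; secondary 82C22, 37D35.

\noindent\emph{Keywords.} Contact process, dynamic programming, empirical field, invariant measure, nonequilibrium steady state, specific relative entropy, weak Gibbs measure.

\section{Introduction}

Spin systems have long been the standard models for a large population of locally interacting components; see Liggett \cite{L85,L99}. The model is the following. Each site of $\Z^d$ carries a spin from a finite set, and the spin changes at a rate that depends on the spins nearby. An example to keep in mind is the contact process, in which an infected site recovers at rate 1 and infects each neighbor at rate $\lambda$.

When the rates are positive and satisfy detailed balance, the reversible measures are Gibbs measures. The probability of a pattern in a large box is then roughly the exponential of minus its energy. The pressure and the specific relative entropy exist, and the empirical field satisfies a large deviation principle \cite{FO,Olla}. Without detailed balance there is no energy function to start from, and the invariant measure is known only as a solution of the balance equations. Does it still have a pressure, a specific relative entropy, and a large deviation principle? The question goes back at least to Lebowitz and Schonmann \cite{LS} and to Lebowitz, Maes and Speer \cite{LMS}. See also the discussion of nonequilibrium stationary measures in \cite{EFS}.

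We take up this question with the following goals.
\begin{enumerate}
\item Answer it for systems with positive rates that forget their initial condition, with no small parameter and no assumption on the speed of forgetting.
\item Answer it for the supercritical contact process. Here the rates are degenerate and there are two extremal invariant measures.
\item Recover an energy function in both cases, so that the rate function is energy minus entropy, as it is in equilibrium.
\end{enumerate}
We do not treat phase coexistence under positive rates, as in Toom's model at low noise.

Earlier answers are of three kinds. At high noise or weak coupling, expansions show that the invariant measure is Gibbs \cite{LMS,MN}. If the existence of a Gibbs invariant measure is assumed, there is a full variational theory \cite{Kunsch,JK}. Outside these cases the known results concern special observables, or give one-sided bounds. Lebowitz and Schonmann \cite{LS} used correlation inequalities to obtain large deviations of the particle density in attractive systems, and Durrett and Schonmann \cite{DS} studied the density in the contact process. Exponential upper bounds for more general observables follow from finitary codings; see \cite{BS,MS}. To our knowledge, the large deviation principle for the empirical field has remained open both for ergodic attractive systems and for the contact process. General criteria, such as Pfister's asymptotic decoupling \cite{Pfister}, require control of ratios of exponentially small probabilities. Ordinary mixing does not give such control, and even exponential mixing does not imply a large deviation principle \cite{BD}.

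Large deviations of the dynamics are better understood. See Dai Pra \cite{DaiPra} for space-time fields, and van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR} for optimal trajectories over a finite time. The difficulty is the passage from finite times to the invariant measure.

For mean field models this passage was made by Borkar and Sundaresan \cite{BorSun}, who built on \cite{BB}, and our proof rests on their idea. Invariance gives a dynamic programming equation for the cost of a state. One path is optimal over all horizons at once, and its total cost is bounded. It therefore spends almost nothing on some long stretch of time. On that stretch it follows the uncontrolled dynamics and comes close to a limit set, where it can be joined to another path at small cost.

On the lattice the last step fails in the weak topology. Periodic measures can be weakly close to the invariant measure and still be expensive, because they have no entropy. We replace the weak topology by transportation distance per site. Marton's inequality \cite{Marton} shows that a cheap stretch is close to the uncontrolled dynamics in this stronger sense, and configurations that differ at few sites can be joined cheaply. We run the argument in a finite box, where the dynamic programming equation is an exact identity. For the contact process, the cheap stretch ends near a patchwork of empty regions and regions in equilibrium. As in the case of several limit sets in \cite{BorSun}, the cost of that state has to be found separately. It comes from a correlation inequality of van den Berg, H\"aggstr\"om and Kahn \cite{BHK}, used as in Liggett and Steif \cite{LSt}.

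The paper is organized as follows. Section \ref{sec:model} describes the model and states the results. Section \ref{sec:finite} collects estimates over a finite time duration. Section \ref{sec:invariant} contains the control argument and the proofs of the theorems. Proofs that would interrupt that argument are given in Sections \ref{sec:proofs1} and \ref{sec:proofs2}.

\section{The model and main results}
\label{sec:model}

Let $\ZA$ be a finite set, one of whose elements is called $1$. Let $\Omega=\ZA^{\Z^d}$, with shifts $(\theta_x\eta)(y)=\eta(x+y)$. The configuration identically equal to $1$ is denoted $\one$. Distances in $\Z^d$ are in the supremum norm unless we say otherwise. Put
\[
\Lambda_n=\{0,\dots,n-1\}^d,\qquad N=n^d .
\]
For a law $\nu$ on $\Omega$, let $\nu_n$ be its marginal on $\Lambda_n$, and let $\nu_n(\eta)$ be the mass of the restriction of $\eta$ to $\Lambda_n$. Write $|\xi-\zeta|$ for the number of sites of $\Lambda_n$ at which $\xi$ and $\zeta$ differ. Let $W_n(\nu,\nu')$ be the minimum of $\E|\xi-\zeta|$ over couplings of $\nu_n$ and $\nu'_n$. Relative entropy is denoted $H(\cdot|\cdot)$.

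The spin at $x$ jumps to $i\ne\eta(x)$ at rate $c(\theta_x\eta,i)$. We write $P_t$ for the semigroup. The word \emph{invariant}, used alone, refers to $P_t$. Our first result is under the following assumptions.
\begin{itemize}
\item[({\bf A1})] There is an integer $L$ such that $c(\eta,i)$ depends only on the spins within distance $L$ of the origin.
\item[({\bf A2})] There is a $c_0\in(0,1]$ such that $c(\eta,i)\ge c_0$ whenever $i\neq\eta(0)$.
\item[({\bf A3})] The initial condition is forgotten, in the sense that
\[
a(t):=\limsup_{n\to\infty}\ \sup_{\eta,\eta'\in\Omega}\frac1N W_n(\delta_\eta P_t,\delta_{\eta'}P_t)\to0\quad\text{as }t\to\infty .
\]
\end{itemize}
Assumption ({\bf A3}) is a form of the $\bar d$-convergence studied by Steif \cite{Steif}. A shift invariant invariant measure always exists, and ({\bf A3}) makes it unique. Indeed, two such measures satisfy $W_n=o(N)$, so they give the same mean to every local function.

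Let $\MA_\theta$ be the compact space of shift invariant laws on $\Omega$, with the weak topology, and let $h(\nu)$ be the entropy per site of $\nu\in\MA_\theta$. The \emph{empirical field} is
\[
R_n(\eta)=\frac1N\sum_{x\in\Lambda_n}\delta_{\theta_x\eta^{(n)}}\in\MA_\theta ,
\]
where $\eta^{(n)}$ is the periodic extension of the restriction of $\eta$ to $\Lambda_n$. For a function $g$ on $\Omega$, put $\Sigma_n g=\sum_{x\in\Lambda_n}g\circ\theta_x$.

\begin{thm}
\label{thm:positive}
Assume {\rm({\bf A1})--({\bf A3})}, and let $\mu$ be the invariant measure in $\MA_\theta$.
\begin{itemize}
\item[\rm(a)] There is a continuous function $\varphi:\Omega\to\mathbb R$ such that
\begin{equation}
\label{eqn:weak-gibbs}
\lim_{n\to\infty}\frac1N\sup_{\eta\in\Omega}\big|\log\mu_n(\eta)+\Sigma_n\varphi(\eta)\big|=0 .
\end{equation}
\item[\rm(b)] For every $\nu\in\MA_\theta$ the specific relative entropy exists, and
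\begin{equation}
\label{eqn:rate}
I(\nu):=\lim_{n\to\infty}\frac1N H(\nu_n|\mu_n)=\nu(\varphi)-h(\nu).
\end{equation}
Under $\mu$, the sequence $(R_n)$ satisfies the large deviation principle in $\MA_\theta$ with speed $N$ and good rate function $I$. For every continuous $g$,
\[
\lim_{n\to\infty}\frac1N\log\int e^{\Sigma_n g}\,d\mu=\max_{\nu\in\MA_\theta}\,[\nu(g)-I(\nu)].
\]
\item[\rm(c)] $I(\nu)=0$ if and only if $\nu=\mu$.
\end{itemize}
\end{thm}

\begin{Remarks}
1. For an attractive system on $\{0,1\}^{\Z^d}$, the basic coupling bounds $a(t)$ by the difference between the densities at time $t$ of the processes started from all ones and from all zeros. So ({\bf A3}) is equivalent to ergodicity, and the theorem covers the whole uniqueness region, including any critical points in it. Examples are the noisy voter model, and the contact process with any $\lambda$ and any positive rate of spontaneous infection.

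2. Monotonicity is not needed. Let $|||f|||$ be the sum over $x$ of the oscillation of $f$ in the spin at $x$. Suppose that $\|P_tf-\mu(f)\|_\infty\le\epsilon(t)|||f|||$ for local $f$, where $\epsilon(t)\to0$. Kantorovich duality gives $a(t)\le2\epsilon(t)$. Thus ({\bf A3}) holds for every system that is exponentially ergodic in this norm. We do not know whether ergodicity alone suffices for the theorem.

3. A measure satisfying (\ref{eqn:weak-gibbs}) is called a weak Gibbs measure in ergodic theory. The step from (a) to (b) is standard; compare \cite{PS}. The work lies in (a).
\end{Remarks}

We next turn to the contact process. Here $\ZA=\{0,1\}$, and we identify a configuration with its set of ones. A one becomes a zero at rate $1$. A zero becomes a one at rate $\lambda$ times the number of its $2d$ nearest neighbors that are ones. The laws $\delta_\one P_t$ decrease to the upper invariant measure $\bnu$, which differs from $\delta_\emptyset$ when $\lambda$ exceeds the critical value $\lambda_c(d)$. Both ({\bf A2}) and ({\bf A3}) then fail.

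\begin{thm}
\label{thm:contact}
For every $d\ge1$ and every $\lambda>\lambda_c(d)$, statements {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{thm:positive} hold for $\mu=\bnu$.
\end{thm}

One cannot improve (a) to the Gibbs property here. The balance equation for the event that $\Lambda_n$ is empty gives
\[
\sum_{x\in\Lambda_n}\bnu_n(\{x\})\le 2d\lambda n^{d-1}\,\bnu_n(\emptyset).
\]
Hence $\bnu_n(\{x\})/\bnu_n(\emptyset)\le2d\lambda/n$ for some $x$. For a Gibbs measure with a shift invariant, absolutely summable interaction, these ratios are bounded away from zero.

\section{Estimates over a finite time duration}
\label{sec:finite}

This section applies to both models. For the contact process we put $\mu=\bnu$, $L=1$ and $c_0=\min\{1,\lambda\}$. The letter $C$ denotes constants that depend only on the model. Terms $o(N)$ refer to $n\to\infty$ with all other parameters fixed, and are uniform in configurations and initial laws.

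\subsection{The graphical construction}

Attach to the sites independent marked Poisson processes $\omega_x$ of a common rate $\kappa$. At a mark of $\omega_x$ the spin at $x$ is updated, as a function of the mark and of the spins within distance $L$.

Under ({\bf A1})--({\bf A2}), let $c_1$ be the largest rate and $\kappa=c_1|\ZA|$. A mark is a uniform element $(i,U)$ of $\ZA\times[0,c_1]$, and it changes the spin at $x$ to $i\ne\eta(x)$ if $U\le c(\theta_x\eta,i)$. For the contact process, $\omega_x$ consists of the recovery marks at $x$ and the infection arrows pointing to $x$, and $\kappa=1+2d\lambda$.

The \emph{cone} of $x$ over $[s,t]$ is found by going backward in time. Start with $\{x\}$ at time $t$. Whenever a site of the current set has a mark, add all sites within distance $L$ of it. Stop at time $s$. The spin at $x$ at time $t$ is determined by the marks encountered and the spins in the cone at time $s$. To leave the ball of radius $\ell$, the cone needs a chain of $j=\lceil\ell/L\rceil$ successive marks. The expected number of such chains is at most $(C(t-s))^j/j!$. Hence
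\begin{equation}
\label{eqn:cone}
P(\text{the cone of $x$ is not within distance $\ell$ of $x$})\le e^{-\ell}\quad\text{for }\ell\ge C(1+t-s).
\end{equation}

For finite $D\subset\Z^d$, the \emph{process in $D$} is the one in which all spins outside $D$ are held at $1$. Its transition probabilities are $p^D_t(\xi,\sigma)$, and we write $p_t=p_t^{\Lambda_n}$. Suppose the processes in $\Lambda_n$ and in $\Z^d$ use the same marks and agree initially on $\Lambda_n$. By (\ref{eqn:cone}), the expected number of sites of $\Lambda_n$ where they differ at time $t$ is $o(N)$, uniformly for bounded $t$.

\begin{lemma}
\label{lem:short}
Suppose that $\zeta$ is obtained from $\xi$ by changing $j$ distinct sites of $\Lambda_n$. Suppose that each change has rate at least $c_0$, in whatever order the changes are made. Then $p_\tau(\xi,\zeta)\ge e^{-\kappa\tau N}(c_0\tau)^j$ for all $\tau>0$.
\end{lemma}

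\begin{proof}
The total jump rate is at most $\kappa N$. So each of the $j!$ orders contributes at least $e^{-\kappa\tau N}(c_0\tau)^j/j!$.
\end{proof}

Let $\partial D$ be the set of sites of $D$ within distance $L$ of its complement. The next lemma bounds the effect of the boundary on very unlikely events.

\begin{lemma}
\label{lem:boundary}
For every $q>1$ there is a constant $C_q$ with the following property. Let $X$ be the process in $\Z^d$, or in a finite set containing $D$, started from $\eta$. Then for all $t$ and all $\sigma\in\ZA^D$,
\[
P(X_t=\sigma\text{ on }D)\le e^{C_qt|\partial D|}\,p^D_t(\eta|_D,\sigma)^{1-1/q}.
\]
\end{lemma}

\begin{proof}
See Section \ref{sec:proofs1}.
\end{proof}

Now let $X$ be the process in $\Lambda_n$ or in $\Z^d$. Let $P$ be the joint law of its initial state and of the marks, which are independent. Let $\FA_t$ be generated by the initial state and the marks up to time $t$. We regard a law $Q\ll P$ as a control. Its cost up to time $t$ is the nondecreasing function
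\[
J(t)=H\big(Q|_{\FA_t}\,\big|\,P|_{\FA_t}\big).
\]
A control that is cheap on a stretch of time has little effect there.

\begin{lemma}
\label{lem:cheap}
For all $T,\delta>0$ there is a $\beta>0$ such that the following holds for large $n$. Suppose that $J(s)<\infty$ and $J(s+T)-J(s)\le\beta N$. Then, on an extension of the space carrying $Q$, there are marks $\omega'$ on $(s,s+T]$ which have the original Poisson law and are independent of $X_s|_{\Lambda_n}$. The process $X'$ in $\Lambda_n$ that starts from $X_s|_{\Lambda_n}$ at time $s$ and is driven by $\omega'$ satisfies
\[
\E|X_t-X'_t|\le\delta N\quad\text{for all }t\in[s,s+T].
\]
\end{lemma}

\begin{proof}
See Section \ref{sec:proofs1}.
\end{proof}

\subsection{The cost of reaching a configuration}

We define a class $\MA_n$ of initial laws on $\ZA^{\Lambda_n}$. Under ({\bf A1})--({\bf A2}) it consists of all laws. For the contact process it consists of the laws that stochastically dominate $\bnu_n$. In both cases $\MA_n$ contains $\mu_n$ and $\delta_\one$, and $m\in\MA_n$ implies $mp_t\in\MA_n$. For the contact process this is because the process in $\Lambda_n$ dominates the process in $\Z^d$.

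For every finite $F\subset\Z^d$ we have
\begin{equation}
\label{eqn:ones}
\mu(\eta\equiv1\text{ on }F)\ge e^{-C|F|}.
\end{equation}
For the contact process this holds because $\bnu$ is positively associated \cite[Ch.~II]{L85}. Under ({\bf A2}), run the stationary process for one unit of time, and require that each site of $F$ have a last mark $(1,U)$ with $U\le c_0$.

For $\sigma\in\ZA^{\Lambda_n}$, define
\[
S_t(\sigma|m)=-\log(mp_t)(\sigma),\qquad
S^+_t(\sigma)=\sup_{m\in\MA_n}S_t(\sigma|m),\qquad
S^-_t(\sigma)=\inf_{m\in\MA_n}S_t(\sigma|m).
\]
We write $S_t(\sigma|\xi)$ when $m=\delta_\xi$. Since $p_t$ preserves $\MA_n$, the function $S^+_t$ is nonincreasing in $t$ and $S^-_t$ is nondecreasing. There is a constant $C_0$ such that
\begin{equation}
\label{eqn:bounded}
S^+_t(\sigma)\le C_0N\quad\text{for all $n$, all $\sigma$ and all $t\ge1$.}
\end{equation}
Under ({\bf A2}) this follows from Lemma \ref{lem:short} with $\tau=1$. For the contact process, (\ref{eqn:ones}) gives $m(\one)\ge e^{-CN}$, and Lemma \ref{lem:short} applies with $\xi=\one$.

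Invariance places the cost of $\sigma$ under $\mu$ between the two extreme costs.

\begin{lemma}
\label{lem:sandwich}
For each fixed $t\ge1$,
\[
S^-_t(\sigma)-o(N)\le-\log\mu_n(\sigma)\le S^+_t(\sigma)+o(N).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:boundary} with $D=\Lambda_n$ and integrate over $\eta$ with respect to $\mu$. Invariance, Jensen's inequality and (\ref{eqn:bounded}) give
\[
-\log\mu_n(\sigma)\ge(1-1/q)S_t(\sigma|\mu_n)-o(N)\ge S^-_t(\sigma)-C_0N/q-o(N).
\]
As $q$ is arbitrary, this is the first inequality.

Let $F$ be the set of sites outside $\Lambda_n$ and within distance $L$ of it. Let $m$ be the law on $\Lambda_n$ obtained from $\mu$ by conditioning on $\eta\equiv1$ on $F$. Then $m\in\MA_n$, by positive association in the case of the contact process. If $F$ starts at $1$ and has no marks up to time $t$, the spins in $\Lambda_n$ evolve according to $p_t$. So $\mu_n(\sigma)\ge e^{-(C+\kappa t)|F|}(mp_t)(\sigma)$, and $|F|=o(N)$.
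\end{proof}

\section{Invariant measure: The control argument}
\label{sec:invariant}

Our aim is to show that the two bounds in Lemma \ref{lem:sandwich} meet:
\begin{equation}
\label{eqn:key}
\lim_{t\to\infty}\ \limsup_{n\to\infty}\ \frac1N\max_\sigma\big[S^+_t(\sigma)-S^-_t(\sigma)\big]=0 .
\end{equation}
The steps are as follows.
\begin{itemize}
\item Lemma \ref{lem:DP} gives the dynamic programming equation, and one control that is optimal at all intermediate times. This control has a cheap stretch.
\item In Subsection \ref{subsec:positive} we use ({\bf A3}) to join any other initial law to the end of the cheap stretch.
\item In Subsection \ref{subsec:contact} we do the same for the contact process. The junction is no longer cheap, but the optimal control has already paid as much as it costs.
\item In Subsection \ref{subsec:theorems} we deduce the theorems from (\ref{eqn:key}).
\end{itemize}

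\begin{lemma}
\label{lem:DP}
For every law $m$, all $s,t\ge0$, and every random configuration $Y$,
\begin{equation}
\label{eqn:DP-ineq}
S_{s+t}(\sigma|m)\le H(\mathrm{Law}(Y)\,|\,mp_s)+\E\,S_t(\sigma|Y).
\end{equation}
Next let $m\in\MA_n$, let $T\ge1$, and let $t=kT$ with $k$ a positive integer. Let $X$ be the process in $\Lambda_n$ with initial law $m$, and let $Q=P(\,\cdot\,|X_t=\sigma)$. Then
\begin{equation}
\label{eqn:DP}
S_t(\sigma|m)=J(s)+\E_Q\,S_{t-s}(\sigma|X_s)\quad\text{for all }s\in[0,t].
\end{equation}
Moreover, $J(s_0+T)-J(s_0)\le C_0N/k$ for some $s_0\in\{0,T,\dots,(k-1)T\}$.
\end{lemma}

\begin{proof}
We have $(mp_{s+t})(\sigma)=\sum_\xi(mp_s)(\xi)e^{-S_t(\sigma|\xi)}$, so (\ref{eqn:DP-ineq}) follows from Jensen's inequality. By the Markov property, the density of $Q$ on $\FA_s$ is $p_{t-s}(X_s,\sigma)/(mp_t)(\sigma)$. Taking the $Q$-mean of its logarithm gives (\ref{eqn:DP}). Finally, the $k$ increments of $J$ sum to at most $J(t)=S_t(\sigma|m)\le C_0N$.
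\end{proof}

We shall also use the obvious inequality
\begin{equation}
\label{eqn:triangle}
S_{s+t}(\sigma|\xi)\le S_s(\zeta|\xi)+S_t(\sigma|\zeta).
\end{equation}

\subsection{Invariant measure: Systems that forget the initial condition}
\label{subsec:positive}

\begin{lemma}
\label{lem:key-positive}
Under {\rm({\bf A1})--({\bf A3})}, (\ref{eqn:key}) holds.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and choose $T\ge1$ with $a(T)<\delta$. By (\ref{eqn:cone}) and the convexity of $W_n$, for large $n$ we have
\begin{equation}
\label{eqn:forget}
W_n(m_1p_T,m_2p_T)\le\delta N\quad\text{for all laws }m_1,m_2 .
\end{equation}
Take $\beta$ from Lemma \ref{lem:cheap}, an integer $k\ge C_0/\beta$, and $t=kT$.

Given $m$ and $\sigma$, take $Q$ and $s_0$ from Lemma \ref{lem:DP}. Put $s=s_0+T$ and $t'=t-s$. Let $m'$ be any other initial law. By Lemma \ref{lem:cheap} and (\ref{eqn:forget}), we can couple $X_s$ under $Q$ with a configuration $Y$ of law $m'p_T$ so that $\E|X_s-Y|\le2\delta N$. Now use (\ref{eqn:DP-ineq}), (\ref{eqn:triangle}), Lemma \ref{lem:short} and (\ref{eqn:DP}), in this order:
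\begin{align*}
S_{T+\delta+t'}(\sigma|m')&\le\E\,S_{\delta+t'}(\sigma|Y)\\
&\le\E\,S_\delta(X_s|Y)+\E\,S_{t'}(\sigma|X_s)\\
&\le\Big(\kappa\delta+2\delta\log\frac1{c_0\delta}\Big)N+S_t(\sigma|m).
\end{align*}
The time $T+\delta+t'$ is at most $t+1$ and does not depend on $m'$. Take the supremum over $m'$ and use the monotonicity of $S^+$. Then take the infimum over $m$ and use the monotonicity of $S^-$. We get
\[
S^+_{t+1}(\sigma)\le S^-_{t+1}(\sigma)+\Big(\kappa\delta+2\delta\log\frac1{c_0\delta}\Big)N .
\]
The same bound holds at all later times, and $\delta$ is arbitrary.
\end{proof}

\subsection{Invariant measure: The contact process}
\label{subsec:contact}

Let $\lambda>\lambda_c(d)$. Let $\rho_t$ and $\rho$ be the densities of $\delta_\one P_t$ and $\bnu$. We use the following known facts.
\begin{itemize}
\item[({\bf C1})] The laws $\delta_\one P_t$ and $\bnu$ are positively associated, and $\bnu$ is ergodic under shifts \cite{L85}. There is a $c>0$ such that $0\le\rho_t-\rho\le Ce^{-ct}$, by self-duality and \cite[Part I, Th.~2.30]{L99}.
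\item[({\bf C2})] If $\nu\in\MA_\theta$ gives no mass to $\emptyset$, then $\nu P_t\to\bnu$ \cite[Ch.~III, Th.~5.18]{L85}. In particular, every invariant measure in $\MA_\theta$ is a mixture of $\delta_\emptyset$ and $\bnu$.
\item[({\bf C3})] The measure $\bnu$ remains positively associated when it is conditioned to vanish on a finite set \cite{BHK}. It dominates a product measure of positive density \cite{LSt}.
\end{itemize}
As in \cite{LSt}, these facts determine the cost of an empty region. By ({\bf C3}), the probability $\bnu(\eta(0)=0\,|\,\eta\equiv0\text{ on }B)$ increases with $B$. Let $e^{-\gamma}$ be its supremum over finite sets $B$ that precede $0$ in lexicographic order. Then $0\le\gamma<\infty$, and the chain rule gives
\begin{equation}
\label{eqn:gamma}
\bnu(\eta\equiv0\text{ on }A)\le e^{-\gamma|A|}\ \text{ for all finite }A,
\qquad
\lim_{b\to\infty}b^{-d}\log\bnu(\eta\equiv0\text{ on }\Lambda_b)=-\gamma .
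\end{equation}
For $A\subset\Lambda_n$, the first bound passes to every law in $\MA_n$.

Fix an integer $u\ge2$, and put $r=u^3$ and $R=u^5$. A \emph{cell} is a box $x+\Lambda_R$ contained in $\Lambda_n$, with $x\in R\Z^d$. Let $A(\xi)$ be the union of the cells on which $\xi$ vanishes. The sites of $G=r\Z^d\cap\Lambda_n$ are called \emph{seeds}. Define
\[
w(x)=1+\min_{g\in G}\|x-g\|_1\le dr,\qquad
\|\xi-\zeta\|=\sum_{x\in\Lambda_n}w(x)\,|\xi(x)-\zeta(x)| .
\]
The constants $C$ do not depend on $u$.

We need three lemmas, which are proved in Section \ref{sec:proofs2}. The first says that occupied seeds are a substitute for positive rates.

\begin{lemma}
\label{lem:repair}
If $\xi\supset G$, then $S_{1/u}(\zeta|\xi)\le\kappa N/u+C\|\xi-\zeta\|\log u$ for every $\zeta$.
\end{lemma}

The second says that the uncontrolled process comes close to a patchwork.

\begin{lemma}
\label{lem:patchwork}
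There is a $T_u$ such that the following holds for large $n$. Let $X'$ be the process in $\Lambda_n$ with an arbitrary initial law. Then there are a nonrandom time $s\in[0,T_u]$ and a configuration $Z$ of law $\delta_\one P_u$, independent of $X'_s$, such that
\[
\E\big\|X'_{s+u}-\big(Z\setminus A(X'_s)\big)\big\|\le CN/u .
\]
\end{lemma}

The third says that any patchwork can be built at cost $\gamma$ per empty site, with the seeds kept alive.

\begin{lemma}
\label{lem:build}
There are numbers $\eps_u$, tending to $0$ as $u\to\infty$, such that the following holds for large $n$. Let $A$ be a union of cells and let $m'\in\MA_n$. Then there is a pair $(Y^A,Z)$ such that $Z$ has law $\delta_\one P_u$, $Y^A\supset G$, and
\[
H(\mathrm{Law}(Y^A)\,|\,m'p_u)\le\gamma|A|+\eps_uN,\qquad
\E\big\|Y^A-(Z\setminus A)\big\|\le CN/u .
\]
\end{lemma}

\begin{lemma}
\label{lem:key-contact}
For the supercritical contact process, (\ref{eqn:key}) holds.
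\end{lemma}

\begin{proof}
Put $T=T_u+u$ and $\delta=u^{-1}R^{-d}$. Take $\beta$ from Lemma \ref{lem:cheap}, an integer $k\ge C_0/\beta$, and $t=kT$. Given $m\in\MA_n$ and $\sigma$, take $Q$ and $s_0$ from Lemma \ref{lem:DP}.

\emph{Step 1: The optimal path passes near a patchwork.} Let $X'$ be the uncontrolled process on $[s_0,s_0+T]$ given by Lemma \ref{lem:cheap}. Lemma \ref{lem:patchwork} gives a time $s\in[s_0,s_0+T_u]$ and a configuration $Z$ independent of $A':=A(X'_s)$. Since $w\le dr$ and $r\delta\le1/u$,
\begin{equation}
\label{eqn:near}
\E\big\|X_{s+u}-(Z\setminus A')\big\|\le CN/u .
\end{equation}

\emph{Step 2: It has already paid for the empty cells.} There are at most $2^{N/R^d}$ unions of cells, and $mp_s\in\MA_n$. By (\ref{eqn:gamma}), $\E_Pe^{\gamma|A(X_s)|}\le2^{N/R^d}$. The entropy inequality gives
\[
J(s)\ge\gamma\,\E_Q|A(X_s)|-NR^{-d}\log2 .
\]
Changing one spin changes $|A(\cdot)|$ by at most $R^d$, and $R^d\,\E|X_s-X'_s|\le N/u$. Hence
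\begin{equation}
\label{eqn:paid}
J(s+u)\ge J(s)\ge\gamma\,\E|A'|-CN/u .
\end{equation}

\emph{Step 3: The junction.} Let $m'\in\MA_n$. Given all the variables constructed so far, on the event $A'=A$, draw $Y$ from the conditional law of $Y^A$ given $Z$ in Lemma \ref{lem:build}. Since $Z$ is independent of $A'$, the conditional law of $(Y,Z)$ given $A'=A$ is the law of $(Y^A,Z)$. So $Y\supset G$, and (\ref{eqn:near}) gives $\E\|Y-X_{s+u}\|\le CN/u$.

Put $t'=t-s-u$. Apply (\ref{eqn:DP-ineq}) to each $Y^A$ and average over the law of $A'$. With (\ref{eqn:triangle}), Lemma \ref{lem:repair}, (\ref{eqn:paid}) and (\ref{eqn:DP}), this gives
\begin{align*}
S_{u+1/u+t'}(\sigma|m')
&\le\gamma\,\E|A'|+\eps_uN+\E\,S_{1/u}(X_{s+u}|Y)+\E\,S_{t'}(\sigma|X_{s+u})\\
&\le J(s+u)+\E\,S_{t'}(\sigma|X_{s+u})+(\eps_u+Cu^{-1}\log u)N\\
&=S_t(\sigma|m)+(\eps_u+Cu^{-1}\log u)N .
\end{align*}
The time on the left is at most $t+1$ and does not depend on $m'$. As in Lemma \ref{lem:key-positive}, we conclude that $S^+_{t+1}-S^-_{t+1}\le(\eps_u+Cu^{-1}\log u)N$ for large $n$. Now let $u\to\infty$.
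\end{proof}

\subsection{Proofs of the main results}
\label{subsec:theorems}

It remains to show that the cost over a fixed duration is almost additive in space.

\begin{lemma}
\label{lem:local}
Suppose that (\ref{eqn:key}) holds. For every $\eps\in(0,1)$ there is a local function $\varphi_\eps$ such that
\[
\limsup_{n\to\infty}\frac1N\sup_\eta\big|\log\mu_n(\eta)+\Sigma_n\varphi_\eps(\eta)\big|\le C\eps .
\]
\end{lemma}

\begin{proof}
By (\ref{eqn:key}) and Lemma \ref{lem:sandwich}, there is a $T\ge1$ such that
\begin{equation}
\label{eqn:from-one}
\big|\log\mu_n(\sigma)+S_t(\sigma|\one)\big|\le\eps N+o(N)\quad\text{for }t=T\text{ and }t=T+\eps .
\end{equation}
Fix an integer $b$. For $v\in\Lambda_{b+L}$, let $D_v$ be the union of the boxes $x+\Lambda_b$ contained in $\Lambda_n$ with $x\in v+(b+L)\Z^d$. These boxes are at distance greater than $L$ from one another, so they evolve independently in the process in $D_v$. Therefore
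\[
F_v(\sigma):=-\log p^{D_v}_T(\one,\sigma|_{D_v})=\sum_xf(\theta_x\sigma),
\qquad f(\eta):=-\log p_T^{\Lambda_b}(\one,\eta|_{\Lambda_b}),
\]
where the sum is over the same $x$. By (\ref{eqn:bounded}), $0\le f\le C_0b^d$ and $F_v\le C_0N$. Lemma \ref{lem:boundary} with $q=1/\eps$ gives
\[
S_T(\sigma|\one)\ge F_v(\sigma)-\eps C_0N-C_qT|\partial D_v| .
\]
For a bound in the other direction, require that $\Lambda_n\setminus D_v$ have no marks up to time $T$, and that $D_v$ show the pattern $\sigma$ at that time. Then change the spins of $\Lambda_n\setminus D_v$ from $1$ to their values in $\sigma$. Lemma \ref{lem:short} applies to these changes in both models. We obtain
\[
S_{T+\eps}(\sigma|\one)\le F_v(\sigma)+\kappa\eps N+\Big(\kappa T+\log\frac1{c_0\eps}\Big)|\Lambda_n\setminus D_v| .
\]
Now $|\partial D_v|+|\Lambda_n\setminus D_v|\le CN/b+o(N)$. If $b$ is large enough, (\ref{eqn:from-one}) gives
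\[
|\log\mu_n(\sigma)+F_v(\sigma)|\le C\eps N+o(N)
\]
for each $v$. Every translate of $\Lambda_b$ inside $\Lambda_n$ occurs for exactly one $v$. Averaging over $v$ proves the lemma with $\varphi_\eps=(b+L)^{-d}f$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:positive} and \ref{thm:contact}]
By Lemmas \ref{lem:key-positive} and \ref{lem:key-contact}, Lemma \ref{lem:local} applies to both models.

(a) We combine the functions $\varphi_\eps$ by the completeness argument of Cuneo \cite{Cuneo}. Define the seminorm $[g]=\limsup_nN^{-1}\|\Sigma_ng\|_\infty$, which is at most $\|g\|_\infty$. Let $g_j=\varphi_{2^{-j-1}}-\varphi_{2^{-j}}$, so that $[g_j]\le C2^{-j}$. Choose $n_j$ so that $\psi_j=n_j^{-d}\Sigma_{n_j}g_j$ satisfies $\|\psi_j\|_\infty\le2C2^{-j}$. Since $\psi_j$ is an average of translates of $g_j$, we have $[\psi_j-g_j]=0$. The function
\[
\varphi=\varphi_{1/2}+\sum_{j\ge1}\psi_j
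\]
is continuous, and $[\varphi-\varphi_{2^{-j}}]\le\sum_{i\ge j}\|\psi_i\|_\infty\to0$. This proves (\ref{eqn:weak-gibbs}).

(b) Integrating (\ref{eqn:weak-gibbs}) with respect to $\nu$ gives (\ref{eqn:rate}). Under the uniform product measure, $(R_n)$ satisfies the large deviation principle with good rate function $\log|\ZA|-h$ \cite{FO,Olla}. Apply (\ref{eqn:weak-gibbs}) to $\eta^{(n)}$. It shows that the density of $\mu_n$ with respect to the uniform law is
\[
\exp\{N(\log|\ZA|-R_n(\varphi))+o(N)\}.
\]
The map $\nu\mapsto\nu(\varphi)$ is bounded and continuous. So Varadhan's lemma gives the large deviation principle with rate function $I$. Since $\Sigma_ng=NR_n(g)+o(N)$ uniformly, it also gives the formula for the pressure.

(c) Clearly $I(\mu)=0$. Suppose that $I(\nu)=0$, and fix $T$. Let $X$ be the process in $\Z^d$ with initial law $\mu$, and define $Q$ by $dQ/dP=\nu_n(X_T)/\mu_n(X_T)$. Then $J(T)=H(\nu_n|\mu_n)=o(N)$, and under $Q$ the restriction of $X_T$ to $\Lambda_n$ has law $\nu_n$.

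Assume first ({\bf A1})--({\bf A3}). By Lemma \ref{lem:cheap}, $W_n(\nu_n,mp_T)=o(N)$ for some law $m$. By (\ref{eqn:cone}), $W_n(mp_T,\mu_n)\le a(T)N+o(N)$. Since $T$ is arbitrary, $W_n(\nu,\mu)=o(N)$, and so $\nu=\mu$.

For the contact process, use ({\bf C3}) to construct $X_0$ above a field $\xi$ whose law $\pi$ is a product measure of positive density. Then $X^\xi_T\subset X_T\subset X^\one_T$, where superscripts indicate initial states and all three processes use the same marks. The pairs $(\xi(x),\omega_x)$, $x\in\Lambda_n$, are independent under $P$, and their law under $Q$ has relative entropy $o(N)$. Apply the proof of Lemma \ref{lem:cheap} to these pairs. It shows that the laws of $X^\xi_T$ under $Q$ and under $P$ are at $W_n$-distance $o(N)$, and likewise for $X^\one_T$. Averaging an increasing local function $g$ over $\Lambda_n$ and letting $n\to\infty$, we get
\[
(\pi P_T)(g)\le\nu(g)\le(\delta_\one P_T)(g).
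\]
By ({\bf C2}), both bounds tend to $\bnu(g)$ as $T\to\infty$. Hence $\nu=\bnu$.
\end{proof}

\section{Proofs of Lemma \ref{lem:boundary} and Lemma \ref{lem:cheap}}
\label{sec:proofs1}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
It suffices to treat a finite outer set, since by (\ref{eqn:cone}) the process in $\Z^d$ is a limit of such processes. Define a second process $\tilde X$ on the outer set, with the same initial state. Its sites outside $D$ have the original rates. Its sites in $D$ have the rates they would have if all spins outside $D$ were $1$. The restriction of $\tilde X$ to $D$ is then the process in $D$.

The rates of $X$ and $\tilde X$ differ only on $\partial D$. There, each rate of $X$ is at most $K$ times the corresponding rate of $\tilde X$. Here $K=c_1/c_0$ under ({\bf A2}), and $K=1$ for the contact process. So the law of $X$ on $[0,t]$ has a density with respect to that of $\tilde X$, and this density is at most $K^Me^{\kappa t|\partial D|}$, where $M$ is the number of jumps in $\partial D$. The variable $M$ is dominated by a Poisson variable of mean $\kappa t|\partial D|$. Hence the $q$th moment of the density is at most $\exp\{\kappa t|\partial D|(K^q+q)\}$. H\"older's inequality completes the proof.
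\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cheap}]
We use Marton's inequality \cite{Marton}. If $\Pi$ is a product of $N$ probability measures on Polish spaces, and $\Pi'$ is any law on the product, then there is a coupling of $\Pi$ and $\Pi'$ in which the expected number of differing coordinates is at most $(NH(\Pi'|\Pi)/2)^{1/2}$.

Let $\Pi$ be the Poisson law of the marks $(\omega_x)_{x\in\Lambda_n}$ on $(s,s+T]$. Let $\Pi_\xi$ be their law under $Q$ given $X_s|_{\Lambda_n}=\xi$. Under $P$ these marks are independent of $\FA_s$. By the chain rule and the convexity of relative entropy, the $Q$-mean of $H(\Pi_\xi|\Pi)$ is at most $J(s+T)-J(s)\le\beta N$. For each $\xi$, couple $\Pi_\xi$ with $\Pi$ as above, and complete $\omega'$ by independent marks outside $\Lambda_n$. Then $\omega'$ has the stated law and independence. By Jensen's inequality,
\[
\E\,\#\{x\in\Lambda_n:\omega_x\ne\omega'_x\}\le N\sqrt{\beta/2}.
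\]

We have $X_t(x)=X'_t(x)$ if three conditions hold. The ball of radius $\ell$ around $x$ lies in $\Lambda_n$; it contains the cone of $x$ over $[s,t]$ for $\omega'$; and $\omega=\omega'$ on it. For $\ell\ge C(1+T)$, (\ref{eqn:cone}) therefore gives
\[
\E|X_t-X'_t|\le o(N)+Ne^{-\ell}+(2\ell+1)^dN\sqrt{\beta/2}.
\]
Choose $\ell$ large and then $\beta$ small.
\end{proof}

\section{Proofs of Lemmas \ref{lem:repair}, \ref{lem:patchwork} and \ref{lem:build}}
\label{sec:proofs2}

We first record three estimates. For cones over an interval of length $u$, and for large $n$,
\begin{align}
\sum_{x\in\Lambda_n}w(x)\,P(\text{the cone of $x$ is not contained in a cell})&\le Cr\,\frac uR\,N\le\frac{CN}u,\label{eqn:e1}\\
\sum_{x\in\Lambda_n}w(x)\,P(\text{the cone of $x$ meets }G)&\le C|G|\,u^{d+1}\le\frac{CN}u,\label{eqn:e2}\\
\sum_{x\in\Lambda_n}w(x)\,(\rho_u-\rho)&\le\frac{CN}u.\label{eqn:e3}
\end{align}
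The first follows from (\ref{eqn:cone}), because all but $o(N)$ sites lie in cells. For the second, fix a seed $g$, bound $w(x)$ by $1+\|x-g\|_1$, and sum (\ref{eqn:cone}) over $x$. Then use $|G|\le2Nu^{-3d}$. The third follows from ({\bf C1}).

In this section, $X^\eta$ denotes the contact process in $\Z^d$ started from $\eta$ at time $0$.

\begin{proof}[Proof of Lemma \ref{lem:repair}]
Join each site of $\zeta\setminus\xi$ to a nearest seed by a shortest nearest neighbor path, and let $F\subset\Lambda_n$ be the union of these paths. Every site of $F$ at $\ell^1$-distance $j\ge1$ from $G$ has a neighbor in $F$ at distance $j-1$, and $j\le dr-1$.

Divide $[0,1/u]$ into $dr$ equal intervals. In the $j$th interval, for $j<dr$, infect the sites of $F\setminus\xi$ at distance $j$ from $G$. Each has a neighbor that is occupied throughout this interval, so each infection has rate at least $\lambda$. In the last interval, remove the sites of $(\xi\cup F)\setminus\zeta$. There are at most $2\|\xi-\zeta\|$ changes in all. Applying Lemma \ref{lem:short} to each interval gives
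\[
p_{1/u}(\xi,\zeta)\ge e^{-\kappa N/u}\Big(\frac{c_0}{dru}\Big)^{2\|\xi-\zeta\|}.
\]
Since $r=u^3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:patchwork}]
Let $B$ be the set of pairs $(\xi,\zeta)\in\Omega^2$ such that, on $\Lambda_R$, the configuration $\xi$ neither vanishes nor equals $\zeta$. This set is open and closed. Let $\pi_{T,n,\eta}$ be the law of $(\theta_xX^\eta_s,\theta_xX^\one_s)$, where $x$ is uniform in $\Lambda_n$ and $s$ is uniform in $[0,T]$. We claim that
\begin{equation}
\label{eqn:bad}
\lim_{T\to\infty}\ \limsup_{n\to\infty}\ \sup_\eta\ \pi_{T,n,\eta}(B)=0 .
\end{equation}

If this fails, there is a limit $\pi$ of such laws, along a sequence with $T\to\infty$ and $n\to\infty$, that has $\pi(B)>0$. The law $\pi$ is shift invariant and is carried by the pairs with $\xi\subset\zeta$. Its second marginal is $\bnu$. Its first marginal is invariant, being a limit of time averages for a Feller process. By ({\bf C2}) it is a mixture of $\delta_\emptyset$ and $\bnu$. Condition $\pi$ on the shift invariant event $\xi\ne\emptyset$, which contains $B$. The first marginal becomes $\bnu$. The second is shift invariant and absolutely continuous with respect to $\bnu$, so it equals $\bnu$ by ergodicity. Two ordered configurations with the same law coincide. Thus $\pi(B)=0$, a contradiction.

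Call a cell \emph{bad} at time $s$ if, on that cell, $X'_s$ neither vanishes nor equals $X^\one_s$. Extend $X'_0$ by zeros to a configuration $\eta$. Over a bounded time interval, $X'_s$ and $X^\eta_s$ differ at $o(N)$ sites of $\Lambda_n$ in expectation. By (\ref{eqn:bad}), we can therefore choose $T_u$ with the following property. For large $n$ and any initial law, there is an $s\le T_u$ at which the bad cells have expected total volume at most $N/(ru)$.

Suppose that the cone of $x$ over $[s,s+u]$ lies in a cell that is not bad. Then $X'_{s+u}(x)=0$ if $x\in A(X'_s)$, and $X'_{s+u}(x)=X^\one_{s+u}(x)$ otherwise. Let $Z$ be the state at time $s+u$ of the process in $\Z^d$ started from $\one$ at time $s$. It has law $\delta_\one P_u$ and is independent of $X'_s$. It contains $X^\one_{s+u}$, so
\[
P\big(Z(x)\ne X^\one_{s+u}(x)\big)=\rho_u-\rho_{s+u}\le\rho_u-\rho .
\]
The bad cells contribute at most $dN/u$ to the expected weighted distance. The other errors are bounded by (\ref{eqn:e1}) and (\ref{eqn:e3}).
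\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:build}]
Let $\bar\eta$ have law $\bnu$. Since $m'\in\MA_n$, we can construct $\eta\supset\bar\eta$ that has law $m'$ on $\Lambda_n$ and equals $1$ elsewhere. Take independent marks on $[0,u]$, and consider three events.
\begin{itemize}
\item $E_0$: $\bar\eta\supset G$.
\item $E_1$: No seed has a recovery mark, no arrow leaves a seed, and no arrow enters a cell of $A$ from outside that cell.
\item $E_2$: For each cell $K\subset A$, the contact process on the graph $K\setminus G$, started full and with no infection from outside, is extinct at time $u$.
\end{itemize}
These events are independent, since they involve disjoint families of variables. By (\ref{eqn:ones}), $P(E_0)\ge e^{-C|G|}$. Also $P(E_1)\ge\exp\{-Cu(|G|+N/R)\}$. The process in the definition of $E_2$ is contained in $X^\one$, and different cells are independent. So
\[
P(E_2)\ge e^{-\gamma_u|A|},\qquad\gamma_u:=-R^{-d}\log P(X^\one_u\equiv0\text{ on }\Lambda_R).
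\]
Cover $\Lambda_R$ by $\lceil R/b\rceil^d$ translates of $\Lambda_b$ and use positive association. Since $\delta_\one P_u\to\bnu$,
\[
\limsup_{u\to\infty}\gamma_u\le-b^{-d}\log\bnu(\eta\equiv0\text{ on }\Lambda_b)\quad\text{for every }b .
\]
By (\ref{eqn:gamma}), $\limsup_u\gamma_u\le\gamma$. Hence
\[
P(E_0\cap E_1\cap E_2)\ge e^{-\gamma|A|-\eps_uN},\qquad\eps_u:=(\gamma_u-\gamma)^++Cu^{-2}\to0 .
\]

Let $Y^A$ be the state at time $u$ of the process in $\Lambda_n$ started from $\eta$, conditioned on $E_0\cap E_1\cap E_2$. Its law has density at most $1/P(E_0\cap E_1\cap E_2)$ with respect to $m'p_u$. This gives the entropy bound. By construction, $Y^A$ contains $G$ and vanishes on $A\setminus G$.

It remains to construct the coupling. Start with unconditioned marks, and let $Z=X^\one_u$ for these marks. Obtain the conditioned marks by deleting those forbidden by $E_1$ and resampling those involved in $E_2$. Draw $\eta$ independently from its law given $E_0$. By positive association, this law still dominates $\bnu$.

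Let $x\notin A$. Suppose that its cone for the unconditioned marks lies in a cell and avoids $G$. Then the backward exploration from $x$ is the same for both sets of marks. So $Y^A(x)=X^\eta_u(x)$, where $X^\eta$ uses the unconditioned marks. Since $X^\eta_u\subset Z$ and $X^\eta_u$ dominates $\bnu$,
\[
P\big(X^\eta_u(x)\ne Z(x)\big)\le\rho_u-\rho .
\]
By (\ref{eqn:e1})--(\ref{eqn:e3}), the sites outside $A$ contribute at most $CN/u$ to $\E\|Y^A-(Z\setminus A)\|$. The sites of $A$ contribute at most $|G|$, because seeds have weight $1$. This completes the proof.
\end{proof}

\end{document}
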